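\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ext}{\operatorname{ext}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bf List Color Function of Nearly Complete Graphs: an Enumerative Analogue of Ohba's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper compares the list color function $P_\ell(G,k)$ with the chromatic polynomial $P(G,k)$. We find an absolute constant $C$ such that the two agree whenever $k\geq C(|V(G)|-\omega(G))$. The proof turns a rule from on-line list coloring into a counting tool. Two consequences follow. (1) There is an absolute constant $c>0$ such that every graph with $|V(G)|\leq(1+c)\chi(G)$ is enumeratively chromatic-choosable. (2) The join of any graph $G$ with $K_t$ is enumeratively chromatic-choosable for all $t\geq C|V(G)|$. This proves a conjecture studied by Allred and Mudrock, and the linear order of $t$ is best possible.
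\end{abstract}

\section{Introduction}

The list color function was introduced by Kostochka and Sidorenko \cite{KS} as the list version of the chromatic polynomial $P(G,k)$.

\begin{definition}
A \emph{$k$-assignment} $L$ gives each vertex $v$ of a graph $G$ a list $L(v)$ of $k$ colors. Let $P(G,L)$ be the number of proper colorings in which every vertex takes a color from its list. The \emph{list color function} $P_\ell(G,k)$ is the minimum of $P(G,L)$ over all $k$-assignments. The graph $G$ is \emph{enumeratively chromatic-choosable} if $P_\ell(G,k)=P(G,k)$ for every positive integer $k$.
\end{definition}

Identical lists show that $P_\ell(G,k)\leq P(G,k)$. Donner \cite{Donner} proved that equality holds for large $k$, and Thomassen \cite{Thomassen} showed that $k>|V(G)|^{10}$ suffices. Wang, Qian and Yan \cite{WQY} gave a bound linear in $|E(G)|$, which Dong and Zhang \cite{DZ} improved to $k\geq|E(G)|-1$. We also recall a recent bound of Zhang and Dong \cite{ZD} that is linear in the maximum degree; we cite it from memory and do not use it. For a nearly complete graph, all these bounds lie well above $\chi(G)$.

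Equality at $k=\chi(G)$ implies that $G$ is \emph{chromatic-choosable}, that is, its choice number is $\chi(G)$. Let $G+H$ denote the join of $G$ and $H$. Ohba \cite{Ohba} proved that $G+K_t$ is chromatic-choosable for large $t$, and conjectured that every graph with $|V(G)|\leq2\chi(G)+1$ is chromatic-choosable. Reed and Sudakov \cite{RS} proved this for $|V(G)|\leq\frac53\chi(G)-\frac43$, and Noel, Reed and Wu \cite{NRW} proved it in full. Following Kaul et al.\ \cite{Kaul}, Allred and Mudrock \cite{AM} studied the counting version of Ohba's theorem on joins.

\begin{conjecture}\label{conj}\cite{AM}
For every graph $G$ there is a positive integer $t$ such that $G+K_t$ is enumeratively chromatic-choosable.
\end{conjecture}

As far as we know, only special classes of graphs have been treated; see \cite{AM} and, for complete multipartite graphs with small parts, \cite{Small}. The usual reduction to complete multipartite graphs is not available here, since adding an edge changes both sides of the desired equality.

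Our starting point is the on-line strategy of Chang, Chen, Guo and Huang \cite{CCGH}, which generalizes one of Kozik, Micek and Zhu \cite{KMZ}. When a color reaches only some vertices of a part, it may be used on those vertices while the others are moved to a queue. A vertex in the queue must hold more permissible colors than there are vertices ahead of it (condition (R2) of \cite{CCGH}), and sufficiently many singleton parts pay for these moves. We apply this rule to the color classes of an ordinary coloring, and we count the list colorings it produces.

Section 2 proves the main result. Section 3 derives Conjecture \ref{conj} and an enumerative analogue of the Reed--Sudakov bound that holds for all graphs.

\section{Main Result}

We begin with notation. We write $(p)_j=p(p-1)\cdots(p-j+1)$. The constants implied by $O(\cdot)$ are absolute. Let $L$ be a $k$-assignment of $G=(V,E)$, and put
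$$d(u,v)=|L(u)\setminus L(v)|.$$
This function is symmetric and satisfies the triangle inequality.

Let $V=U\cup F$ be a partition, and let $\psi$ be any coloring of $U$, not necessarily proper or taken from the lists. Denote by $\ext_L(\psi)$ the number of ways to color $F$ from its lists so that no edge meeting $F$ is monochromatic. For a set $A$ of $k$ colors, $\ext_A(\psi)$ is the same number when all lists equal $A$. A vertex $v\in F$ \emph{sees} the colors in $\psi(N(v)\cap U)$. An \emph{$A$-orbit} is the set of colorings obtained from one coloring $U\to A$ by permuting $A$. Both $\ext_A$ and the number of colors seen by $v$ are constant on an $A$-orbit.

The first two propositions deal with vertices whose degree is not close to $k$. The first uses the polymer expansion of the chromatic polynomial, as in Sokal \cite{Sokal}.

\begin{proposition}\label{low}
There is an absolute constant $\gamma\in(0,1)$ with the following property. If $|F|\leq\gamma k$ and $\mathcal O$ is an $A$-orbit in which each vertex of $F$ sees at most $2\gamma k$ colors, then
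$$\sum_{\psi\in\mathcal O}\ext_L(\psi)\geq\sum_{\psi\in\mathcal O}\ext_A(\psi).$$
\end{proposition}

\begin{proof}
Fix $\psi\in\mathcal O$. For nonempty $X\subseteq F$, let $L(X)=\bigcap_{v\in X}L(v)$, and let $S(X)$ be the set of colors seen by at least one vertex of $X$. For $0\leq x\leq1$, put
$$a_x(X)=(1-x)|A\setminus S(X)|+x|L(X)\setminus S(X)|.$$
Let $c(X)=\sum(-1)^{|E'|}$, summed over the edge sets $E'$ of connected spanning subgraphs of $G[X]$. By Whitney's broken-circuit theorem \cite{Whitney}, $|c(X)|$ is at most the number of spanning trees of $G[X]$. For $F'\subseteq F$ define
$$Z_x(F')=\sum_{\mathcal P}\prod_{X\in\mathcal P}c(X)a_x(X),$$
where $\mathcal P$ ranges over the partitions of $F'$. Inclusion--exclusion gives $Z_0(F)=\ext_A(\psi)$ and $Z_1(F)=\ext_L(\psi)$.

Below, $T$ ranges over the subtrees of $G[F]$, and $\|T\|$ is its number of edges. By Cayley's formula, at most $\binom{|F|}{j}(j+1)^{j-1}\leq(e\gamma k)^j$ subtrees have $j$ edges and contain a given vertex. A tree containing an edge splits into two trees containing its ends. Hence, for small $\gamma$, each vertex $v$ and each edge $f$ satisfy
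\begin{equation}\label{trees}
\sum_{T\ni v,\ \|T\|\geq1}(2/k)^{\|T\|}=O(\gamma),\qquad
\sum_{T\ni f,\ \|T\|\geq2}(2/k)^{\|T\|-1}=O(\gamma).
\end{equation}
We claim that for $v\in F'$,
\begin{equation}\label{ratio}
Z_x(F')=(1+O(\gamma))\,k\,Z_x(F'-v)\geq\tfrac k2Z_x(F'-v)>0.
\end{equation}
Expand $Z_x(F')=\sum_{X\ni v}c(X)a_x(X)Z_x(F'\setminus X)$. We have $0\leq a_x(X)\leq k$ and $a_x(\{v\})\geq(1-2\gamma)k$. By induction, $Z_x(F'\setminus X)\leq(2/k)^{|X|-1}Z_x(F'-v)$. Now Eq.(\ref{trees}) gives Eq.(\ref{ratio}).

Next we estimate
\begin{equation}\label{der}
\frac{d}{dx}\ln Z_x(F)=\sum_Xc(X)\bigl(a_1(X)-a_0(X)\bigr)\frac{Z_x(F\setminus X)}{Z_x(F)}.
\end{equation}
Since $S(X)\subseteq A$,
$$a_1(X)-a_0(X)=|S(X)\setminus L(X)|-(k-|L(X)|).$$
Put $t_v=|S(\{v\})\setminus L(v)|$. For an edge $f=uv$ of $G[F]$, put $d_f=d(u,v)$ and $b_f=|S(f)\cap(L(u)\triangle L(v))|$. There are three kinds of terms.
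\begin{itemize}
\item If $X=\{v\}$, then $c(X)=1$ and $a_1(X)-a_0(X)=t_v$.
\item If $X$ is an edge $f=uv$, then $c(X)=-1$ and $a_1(X)-a_0(X)\leq t_u+t_v+b_f-d_f$.
\item If $|X|\geq3$ and $T$ spans $X$, then $|a_1(X)-a_0(X)|\leq\sum_{v\in X}t_v+2\sum_{f\in E(T)}d_f$. Indeed, a color lying in some but not all lists of $X$ lies in exactly one list of some edge of $T$.
\end{itemize}
By Eqs.(\ref{trees}) and (\ref{ratio}), the expression (\ref{der}) is at least
$$(1-O(\gamma))\sum_v\frac{t_v}{k}+\sum_f\frac{(1-O(\gamma))d_f-4b_f}{k^2}\geq\sum_f\frac{d_f/2-4b_f}{k^2}$$
for small $\gamma$. The last sum is therefore a lower bound for $\ln(\ext_L(\psi)/\ext_A(\psi))$.

Now choose $\psi$ uniformly from $\mathcal O$. Each color lies in $S(f)$ with probability at most $4\gamma$, so $\E b_f\leq8\gamma d_f$. For $\gamma\leq1/64$ the lower bound has nonnegative mean. As $\ext_A$ is constant on $\mathcal O$, Jensen's inequality completes the proof.
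\end{proof}

We fix this $\gamma$ from now on.

\begin{proposition}\label{flex}
Let $0<\eta<1$ and $0<\theta\leq\gamma/2$. Suppose that $|F|\leq\theta\eta k$ and that every vertex of $F$ has degree at most $(1-\eta)k$.
\begin{enumerate}
\item[(i)] If $\psi'$ arises from $\psi$ by recoloring one vertex, or by interchanging two colors throughout, then $\ext_L(\psi')\geq(1-\theta)\ext_L(\psi)>0$.
\item[(ii)] Every $A$-orbit $\mathcal O$ satisfies $\sum_{\psi\in\mathcal O}\ext_L(\psi)\geq\sum_{\psi\in\mathcal O}\ext_A(\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Whatever its neighbors receive, a vertex of $F$ has at least $\eta k$ available colors. So extensions exist, and in a uniformly random extension a given vertex of $F$ takes a given color with probability at most $1/(\eta k)$. Under $\psi'$, each vertex of $F$ sees at most one new color. The union bound gives (i).

For (ii), let $F_1$ be the set of vertices of $F$ that see at least $\gamma k$ colors, and let $v\in F_1$. Choose uniformly a pair consisting of some $\psi\in\mathcal O$ and an extension of $\psi$ to $F-v$. By (i) for $G-v$, a given vertex of $U$ takes a given color of $A$ with probability at least $(1-\theta)/k$. These events are disjoint for vertices in different color classes. Thus each color of $A$ appears on $N(v)$ with probability at least $(1-\theta)\gamma\geq\theta$. A color outside $A$ can appear only on $F$, so it appears on $N(v)$ with probability at most $\theta$. Consequently, replacing $L(v)$ by $A$ does not increase the left side of (ii).

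Make this replacement for each vertex of $F_1$ in turn, and then move $F_1$ to $U$. The colorings of $U\cup F_1$ over which we sum form a union of $A$-orbits. In each of them, every vertex of $F\setminus F_1$ sees at most $\gamma k+|F|\leq2\gamma k$ colors. Proposition \ref{low} now applies.
\end{proof}

The next proposition is the counting form of the queue. Think of $Q$ as the palette of an ordinary coloring and of $R$ as the true lists.

\begin{proposition}\label{queue}
Let $B,\Lambda\geq1$, let $W$ be a set of at most $B$ vertices, and let $Q$ be a finite set of colors. Give each $v\in W$ a list $R(v)$ with $|R(v)|\geq|Q|$, and put $g_v=|R(v)\setminus Q|$. Let $w$ be a nonnegative function on the colorings $\psi$ with $\psi(v)\in R(v)\cup Q$ for all $v$. Suppose that, whenever $\psi(v)\notin Q$ and no other vertex has the color $\psi(v)$, the colorings $\psi^c$ obtained by recoloring $v$ with $c\in Q$ satisfy
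\begin{enumerate}
\item[(Q1)] $w(\psi^c)\leq\Lambda w(\psi)$ for all $c\in Q$, and
\item[(Q2)] $\sum_{c\in Q}w(\psi^c)\leq Bw(\psi)$.
\end{enumerate}
The \emph{queue} of $\psi_0:W\to Q$ is $I=\{v:\psi_0(v)\notin R(v),\ g_v<8B\}$. Call $\psi_0$ \emph{good} if $\sum_{v\in I}1/g_v\leq1/2$. Then
$$\sum_{\psi\in\prod_vR(v)}w(\psi)\geq\sum_{\psi_0\ \mathrm{good}}w(\psi_0)\exp\bigl(\Gamma-|I|\ln(4e\Lambda)\bigr),$$
where $\Gamma=\frac1{37B}\sum_{v\in W}\min\{g_v,B\}$.
\end{proposition}

\begin{proof}
Call $v$ \emph{small} if $g_v<8B$, and \emph{large} otherwise. Put $r_v=|Q\setminus R(v)|$, so that $r_v\leq g_v$. For $c\in Q$, let $\lambda_v(c)=1/(2\Lambda r_v)$ if $v$ is small and $c\notin R(v)$, and let $\lambda_v(c)=1/(2B)$ otherwise. In the situation of (Q1) and (Q2),
$$w(\psi)\geq\sum_{c\in Q}\lambda_v(c)w(\psi^c).$$
Let $\psi\in\prod_vR(v)$ be injective on $X=\{v:\psi(v)\notin Q\}$. Applying this inequality to the vertices of $X$ one by one gives
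$$w(\psi)\geq\sum_{\psi_0}w(\psi_0)\prod_{v\in X}\lambda_v(\psi_0(v)),$$
where $\psi_0:W\to Q$ agrees with $\psi$ outside $X$.

Sum over all such $\psi$. The coefficient of $w(\psi_0)$ is a weighted count of the ways to \emph{move} vertices to distinct colors of their lists outside $Q$. Every $v$ with $\psi_0(v)\notin R(v)$ must move, and moving $v$ has weight $\lambda_v(\psi_0(v))$. For good $\psi_0$ we bound this count in three rounds.

{\bf Round 1: the queue.} Order $I$ by nondecreasing $g_v$. Since $\psi_0$ is good, the $i$th vertex has $g_v\geq2i$, and so it has at least $g_v/2$ choices. As $r_v\leq g_v$, each vertex of $I$ contributes a factor of at least $1/(4\Lambda)$.

{\bf Round 2: the other small vertices.} These may stay or move. Join each of them to the colors of its list that lie outside $Q$ and were not used in Round 1. In this bipartite graph, vertices have degree at most $8B$ and colors have degree at most $B$. The number of edges is at least $\sum_{v\text{ small}}g_v-9B|I|$.

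The round contributes at least $\sum_M\lambda^{|M|}$, where $M$ ranges over the matchings and $\lambda=1/(18B)$. Insert the edges one at a time. In a random matching chosen with probability proportional to $\lambda^{|M|}$, each edge occurs with probability at most $\lambda$. So both ends of the next edge are unmatched with probability at least $1-9B\lambda=1/2$. Inserting it multiplies the sum by at least $1+\lambda/2\geq e^{1/(37B)}$. The round therefore contributes at least $\exp(\sum_{v\text{ small}}g_v/(37B)-|I|)$.

{\bf Round 3: the large vertices.} Move all of them. Each has at least $7B$ choices and contributes a factor of at least $7/2>e$.

The product of the three contributions gives the claim.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every graph $G$ and every positive integer $k\geq C(|V(G)|-\omega(G))$ satisfy $P_\ell(G,k)=P(G,k)$.
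\end{theorem}

\begin{proof}
Let $\eps\leq\gamma/100$ be a small absolute constant, to be fixed at the end. Put $\eta=\eps^2$, $\theta=\eps^4$ and $C=\eps^{-6}$. Let $L$ be a $k$-assignment, and let $K$ be a maximum clique, of size $p$. Then $|V\setminus K|\leq\theta\eta k$. We must show that $P(G,L)\geq P(G,k)$.

We may assume $p\leq k$, since otherwise $P(G,k)=0$. If $|V|\leq\gamma k$, apply Proposition \ref{low} with $F=V$. So we may also assume $p\geq\gamma k/2$.

Split $V\setminus K$ into the set $F$ of vertices of degree at most $(1-\eta)k$ and the set $H$ of remaining vertices. Put $U=K\cup H$. Proposition \ref{flex} applies to $F$. Each vertex of $H$ has more than $(1-2\eta)k$ neighbors in $K$, and hence fewer than $2\eta k$ non-neighbors in $K$.

\medskip
{\bf Reduction to a join.} Let $m=0$ if $H=\emptyset$, and $m=\lceil\eps k\rceil$ otherwise. In both cases $2|H|\leq m\leq p$. In a proper coloring of $G[U]$, call a vertex of $K$ \emph{shared} if its color also appears on $H$. If there are $j$ shared vertices, then $j\leq m/2$, and we give the coloring the weight $\rho=(p)_j/(m)_j$.

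For an $m$-subset $J$ of $K$, call a proper coloring of $G[U]$ \emph{admissible} if all its shared vertices lie in $J$. A given proper coloring is admissible for a fraction $1/\rho$ of the sets $J$. Thus $P(G,L)$ is the average over $J$ of
$$Z_L=\sum\rho\cdot\ext_L,$$
where the sum is over the admissible colorings of $U$ from the lists $L$. The same identity holds for identical lists. It therefore suffices to show, for each fixed $J$, that $Z_L$ is at least the corresponding sum for identical lists.

Put $Y=K\setminus J=\{z_1,\ldots,z_y\}$ and $W=J\cup H$. An admissible coloring is a pair $(\phi,\psi)$ in which $\phi$ is injective on $Y$ and $\psi$ is a proper coloring of $G[W]$ avoiding $\phi(Y)$. Let $w(\phi,\psi)=\rho\cdot\ext_L$ for admissible pairs, and $w(\phi,\psi)=0$ for all other pairs. For an admissible pair, $\rho$ depends only on the color classes of $\psi$.

Choose a set $A$ of $k$ colors minimizing $\sum_{z\in Y}|L(z)\setminus A|$. For $v\in U$ put
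$$d_v=|L(v)\setminus A|,\qquad D=\frac1k\sum_{z\in Y}d_z,\qquad\mu_v=\frac1k\sum_{z\in Y}d(z,v).$$
The choice of $A$ gives $\mu_v\geq D$. Let $Z_A$ be the sum of $w$ over all colorings $U\to A$. By Proposition \ref{flex}(ii), applied to each orbit, $Z_A$ is at least the sum for identical lists. It remains to prove $Z_L\geq Z_A$, and we may assume $Z_A>0$.

\medskip
{\bf Coloring $Y$.} The following randomized algorithm turns an injection $\phi_0:Y\to A$ into a proper list coloring $\phi$ of $Y$. Step $i$ colors $z_i$. Put $A_i=A\setminus\phi_0(\{z_1,\ldots,z_{i-1}\})$, and let $L_i$ be the set of colors of $L(z_i)$ not used in earlier steps. Then $|L_i|=|A_i|+x_i$, where $x_i$ is the number of earlier steps whose color lies outside $L(z_i)$. By a fixed rule depending only on $A_i$ and $L_i$, choose an injection $\iota_i:A_i\to L_i$ that is the identity on $A_i\cap L_i$.
\begin{quote}
With probability $u_i=x_i/|L_i|$, give $z_i$ a uniformly random color of $L_i\setminus\iota_i(A_i)$. Otherwise give it the color $\iota_i(\phi_0(z_i))$.
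\end{quote}
The color of $z_i$ is either $\phi_0(z_i)$ or a color outside $A_i$. By induction, no color of $A_{i+1}$ is used in the first $i$ steps. In particular, $\phi$ avoids $Q=A\setminus\phi_0(Y)$.

If $\phi_0$ is uniformly random, then each step is uniform on $L_i$. So every proper list coloring of $Y$ occurs, with probability $\prod_i|L_i|^{-1}$. There are $\prod_i|A_i|$ inputs, and $|L_i|/|A_i|=(1-u_i)^{-1}$. Writing $R(v)=L(v)\setminus\phi(Y)$ for $v\in W$, we obtain
\begin{equation}\label{count}
Z_L=\sum_{\phi_0}\E\Bigl[\prod_i(1-u_i)^{-1}\sum_{\psi\in\prod_vR(v)}w(\phi,\psi)\Bigm|\phi_0\Bigr].
\end{equation}
Let $M$ be the number of vertices on which $\phi$ and $\phi_0$ differ. By Proposition \ref{flex}(i), every $\psi_0:W\to Q$ satisfies
\begin{equation}\label{smooth}
w(\phi,\psi_0)\geq(1-\theta)^Mw(\phi_0,\psi_0)\geq e^{-2\theta M}w(\phi_0,\psi_0).
\end{equation}

From now on, choose a coloring $(\phi_0,\psi_0):U\to A$ with probability $w(\phi_0,\psi_0)/Z_A$, and run the algorithm on $\phi_0$. By Proposition \ref{flex}(i), interchanging two colors of $A$ changes this probability by a factor between $1-\theta$ and $(1-\theta)^{-1}$. This has two consequences.
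\begin{enumerate}
\item[(P1)] In $(\phi_0,\psi_0)$, a given vertex has a given color with probability at most $2/k$.
\item[(P2)] Given the earlier steps, step $i$ chooses each color of $L_i$ with probability between $1/(2k)$ and $2/|L_i|$. If we also condition on $\psi_0(v)=a$ for one vertex $v\in W$, the lower bound still holds for all colors except possibly $\iota_i(a)$.
\end{enumerate}
For (P2), interchange two colors of $A_i$, or of $A_i\setminus\{a\}$, to see that $\phi_0(z_i)$ is uniform on that set up to the factor above.

We have $\phi(z_i)\neq\phi_0(z_i)$ only if $\phi_0(z_i)\notin L(z_i)$ or step $i$ takes its first option. So (P1) gives
\begin{equation}\label{M}
\E M\leq2D+\sum_i\E u_i.
\end{equation}
Say that a step \emph{misses} $v$ if its color lies outside $L(v)$. If $x$ earlier steps missed $v$, then $L_i$ has at least $d(z_i,v)-x$ colors outside $L(v)$. By (P2),
\begin{equation}\label{miss}
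\Pr(\text{step $i$ misses $v$}\mid\text{earlier steps})\geq\frac{d(z_i,v)-x}{2k}.
\end{equation}
Under the additional condition $\psi_0(v)=a$, the same holds with $x+1$ in place of $x$.

\medskip
{\bf Case 1: $H=\emptyset$.}\\
Here $W=\emptyset$ and $y=p\geq\gamma k/2$. By Eq.(\ref{miss}),
$$\E x_i\geq\sum_{j<i}\frac{d(z_j,z_i)-\E x_i}{2k},\qquad\text{so}\qquad\E x_i\geq\frac1{3k}\sum_{j<i}d(z_j,z_i).$$
Since $u_i\geq x_i/k$ and $\mu_{z_i}\geq D$,
$$\sum_i\E u_i\geq\frac1{6k}\sum_i\mu_{z_i}\geq\frac{\gamma D}{12}.$$
Combining Eqs.(\ref{count}), (\ref{smooth}) and (\ref{M}) with Jensen's inequality yields
$$\frac{Z_L}{Z_A}\geq\E\exp\Bigl(\sum_iu_i-2\theta M\Bigr)\geq\exp\Bigl((1-2\theta)\frac{\gamma D}{12}-4\theta D\Bigr)\geq1.$$

{\bf Case 2: $H\neq\emptyset$.}\\
Here $k\geq\eps^{-6}$ and $p\geq(1-2\eta)k$. Hence both $|W|$ and $|Q|=k-p+m$ lie between $\eps k$ and $2\eps k$, and $y\geq k/2$. The triangle inequality gives $yd_v\leq k\mu_v+kD\leq2k\mu_v$, so
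\begin{equation}\label{dv}
d_v\leq4\mu_v.
\end{equation}
For $v\in W$, let $h_v$ be the number of steps that miss $v$. Then $|R(v)|=|Q|+h_v$, and $g_v=|R(v)\setminus Q|=h_v+|Q\setminus L(v)|$.

We check the hypotheses of Proposition \ref{queue} for $w(\phi,\cdot)$, with $B=12\eps k$ and $\Lambda=4/\eps$. Suppose that $v$ has a color used nowhere else on $U$, and recolor it with $c\in Q$. This cannot make an inadmissible pair admissible. It multiplies $\ext_L$ by at most $2$. If the result is admissible, then it has at most one new shared vertex, which multiplies $\rho$ by $(p-j)/(m-j)\leq2/\eps$. This proves (Q1).

A new shared vertex arises in an admissible result only in two ways. Either $v\in H$ and $c$ is the color of a non-neighbor of $v$ in $K$, or $v\in J$ and $c$ appears on $H$. In both cases at most $2\eta k$ colors $c$ qualify. As $2|Q|+2\eta k\Lambda\leq B$, (Q2) follows.

Proposition \ref{queue} and Eqs.(\ref{count}) and (\ref{smooth}) now give
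\begin{align}
\frac{Z_L}{Z_A}&\geq\E\bigl[\mathbf 1_{\mathrm{good}}\exp(\Gamma-|I|\ln(4e\Lambda)-2\theta M)\bigr]\notag\\
&\geq\E[\mathbf 1_{\mathrm{good}}(1+\Gamma)]-\ln(4e\Lambda)\,\E|I|-2\theta\,\E M.\label{final}
\end{align}
Put $\nu_v=\min\{\mu_v,B\}$ and $\Sigma=\sum_{v\in W}\nu_v$. We estimate all three terms by means of $\Sigma$.

{\bf (2.1) Spare colors.} By Eq.(\ref{miss}), $\Pr(h_v\geq1)\geq1-e^{-\mu_v/2}$. We claim that for $\mu_v>0$,
\begin{equation}\label{inverse}
\E\frac1{1+h_v}\leq\frac8{\mu_v},
\end{equation}
with or without conditioning on $\psi_0(v)=a$. This is trivial for $\mu_v\leq8$, so assume $\mu_v>8$. While at most $\mu_v/4$ steps have missed $v$, step $i$ misses $v$ with probability at least $(d(z_i,v)-\mu_v/2)/(2k)$. These bounds sum to at least $\mu_v/4$. Thus $h_v$ can be coupled with a sum $N$ of independent indicator variables so that $\E N\geq\mu_v/4$ and $h_v\geq\min\{N,\mu_v/4\}$. Finally,
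$$\E\frac1{1+N}=\int_0^1\E x^N\,dx\leq\int_0^1e^{-(1-x)\E N}dx\leq\frac4{\mu_v},$$
which proves Eq.(\ref{inverse}).

{\bf (2.2) The queue.} Let $\xi_v$ be the indicator of $\psi_0(v)\notin L(v)$. If $\xi_v=1$, then $g_v\geq1+h_v$. If $d_v=0$, then $\xi_v=0$. If $d_v\geq1$, then $\nu_v\geq1/4$ by Eq.(\ref{dv}), and summing over $a\in A\setminus L(v)$ with (P1) and Eq.(\ref{inverse}) gives
$$\E\frac{\xi_v}{1+h_v}\leq d_v\cdot\frac2k\cdot\frac8{\mu_v}\leq\frac{64}k.$$
At most $\min\{B,4\Sigma\}$ vertices of $W$ have $d_v\geq1$. By Markov's inequality,
\begin{equation}\label{bad}
\Pr(\psi_0\text{ is not good})\leq\frac{128}k\min\{B,4\Sigma\}.
\end{equation}
Also, $\Pr(v\in I)$ is at most $2d_v/k\leq8\mu_v/k$ by (P1), and at most $8B\cdot64/k$ because vertices of $I$ have $g_v<8B$. Hence $\E|I|\leq512\Sigma/k$.

{\bf (2.3) The gain.} Put $h'_v=\min\{h_v,\nu_v+1,B\}$. If $\mu_v\leq32$, then $\E h'_v\geq1-e^{-\mu_v/2}\geq\nu_v/64$. If $\mu_v>32$, then Eq.(\ref{inverse}) and Markov's inequality show that $h_v\geq\mu_v/32$ with probability at least $1/2$. So again $\E h'_v\geq\nu_v/64$.

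The variable $\Gamma'=\frac1{37B}\sum_{v\in W}h'_v$ satisfies $\Gamma'\leq\Gamma$ and $\Gamma'\leq1+\Sigma/B$. By Eq.(\ref{bad}),
\begin{align*}
\E[\mathbf 1_{\mathrm{good}}(1+\Gamma)]&\geq1+\E\Gamma'-(2+\Sigma/B)\Pr(\psi_0\text{ is not good})\\
&\geq1+\frac{\Sigma}{37\cdot64\,B}-O(\Sigma/k).
\end{align*}

{\bf (2.4) The changes on $Y$.} We have $|L_i|\geq|Q|\geq\eps k$. By (P2), the expected number of steps using a color outside $A$ is at most $2D/\eps$. Thus $\E x_i\leq d_{z_i}+2D/\eps$ and $\sum_i\E u_i\leq3D/\eps^2$. By Eq.(\ref{M}), $\E M\leq5D/\eps^2$.

On the other hand, $\mu_v\geq D$ and $D\leq k$ give $\Sigma\geq|W|\min\{D,B\}\geq\eps^2kD$. Since $\theta=\eps^4$, we get $2\theta\,\E M\leq10\Sigma/k$.

Substituting (2.2)--(2.4) into Eq.(\ref{final}), with $B=12\eps k$ and $\Lambda=4/\eps$, we obtain
$$\frac{Z_L}{Z_A}\geq1+\frac\Sigma k\left(\frac1{37\cdot64\cdot12\,\eps}-O\Bigl(\ln\frac1\eps\Bigr)\right).$$
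The implied constant does not depend on $\eps$. Fix $\eps$ so small that the bracket is positive. Then $Z_L\geq Z_A$ in both cases, and the theorem follows.
\end{proof}

\section{Consequences of Theorem \ref{main}}

Theorem \ref{main} places no restriction on the edges outside a largest clique. Once that clique is large enough, the theorem covers every $k$ for which $P(G,k)>0$. Our first consequence is the counting analogue of the linear bound of Reed and Sudakov \cite{RS}.

\begin{theorem}\label{ohba}
There is an absolute constant $c>0$ such that every graph with $|V(G)|\leq(1+c)\chi(G)$ is enumeratively chromatic-choosable.
\end{theorem}

\begin{proof}
Take $c=1/(2C)$. Choose a maximal matching in the complement of $G$, and let $\nu$ be its size. The unmatched vertices form a clique, so $|V(G)|-\omega(G)\leq2\nu$. Using one color for each matched pair shows that $\chi(G)\leq|V(G)|-\nu$. Hence
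$$C(|V(G)|-\omega(G))\leq2C(|V(G)|-\chi(G))\leq\chi(G).$$
Theorem \ref{main} applies to every $k\geq\chi(G)$. For smaller $k$, both functions are zero.
\end{proof}

The join of a graph with a large clique is known to be chromatic-choosable \cite{Ohba}, and on-line chromatic-choosable as well \cite{KMZ,CCGH}. The enumerative version now follows, and it settles Conjecture \ref{conj}.

\begin{corollary}\label{join}
Let $G$ have $n$ vertices. Then $P_\ell(G+K_t,k)=P(G+K_t,k)$ for every $t$ and every $k\geq Cn$. In particular, $G+K_t$ is enumeratively chromatic-choosable for all $t\geq Cn$.
\end{corollary}

\begin{proof}
At most $n$ vertices of $G+K_t$ lie outside a maximum clique, so Theorem \ref{main} gives the first statement. If $t\geq Cn$ and $k<Cn$, then both functions are zero.
\end{proof}

The linear order of these bounds cannot be improved, as a standard list assignment shows. Consider $K_{a,a}+K_t$ with $t\leq a-3$, which has chromatic number $t+2$. Take all lists to be $(t+2)$-subsets of a set of $t+3$ colors, with every such subset occurring on each side of $K_{a,a}$. Each side then needs two colors, so a proper coloring would need $t+4$ colors. Thus $P_\ell(K_{a,a}+K_t,t+2)=0$. It follows that some graphs on $n$ vertices require $t\geq n/2-2$ in Corollary \ref{join}. Taking $t=a-3$ also shows that Theorem \ref{main} fails for $C\leq1/2$.

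We have not tried to optimize the constants, and our $c$ is very small. The proof does not decide whether Theorem \ref{ohba} extends to the full range $|V(G)|\leq2\chi(G)+1$ of \cite{NRW}.

\end{document}
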